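\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bCx}{\bC^{\times}}
\newcommand{\scA}{\mathcal{A}}
\newcommand{\scE}{\mathcal{E}}
\newcommand{\Fuk}{\operatorname{\mathfrak{Fuk}}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\module}{\operatorname{mod}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\St}{\operatorname{St}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
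\newcommand{\sd}{\mathbin{\triangle}}

\title{Vanishing cycles of Laurent polynomials\\ and dimer models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the faces of any consistent dimer model,
ordered by any internal perfect matching,
form a distinguished basis of vanishing cycles
of a generic Laurent polynomial
whose Newton polygon is the characteristic polygon.
The abstract Lefschetz fibration of Futaki and Ueda
is therefore the Hori--Vafa mirror.
As a corollary, we compute the directed Fukaya category
of every generic Laurent polynomial in two variables
whose Newton polygon has the origin in its interior.
\end{abstract}

\section{Introduction}

Let $G$ be a consistent dimer model on the torus $T=\bR^2/\bZ^2$.
A perfect matching $D$ on $G$ is {\em internal}
if the faces of $G$ admit a total order $<$
such that $D$ is the set of arrows of the dual quiver
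which decrease the order.
These data determine the following objects:
\begin{itemize}
\item
A convex lattice polygon $\Delta$ with the origin in its interior,
called the characteristic polygon.
\item
A directed quiver with relations $\Gamma^\to$
and a directed $A_\infty$-category $\scA^\to$
such that $D^b\scA^\to\cong D^b\module\bC\Gamma^\to$
\cite[Proposition 3.2]{FU1}.
\item
An oriented surface $M_G$, obtained by thickening $G$
with the cyclic orders at the black nodes reversed,
and a simple closed curve $C_v\subset M_G$ for each face $v$.
\end{itemize}
Futaki and Ueda \cite{FU1} take an abstract exact Lefschetz fibration
with fiber $M_G$ and vanishing cycles $C_v$,
and show that its Fukaya category is $\scA^\to$.
The mirror of the toric Fano stack $X$ associated with $\Delta$,
on the other hand, is a Laurent polynomial
$$
 W:(\bCx)^2\to\bC
$$
with Newton polygon $\Delta$.
We call $W$ {\em generic} if its critical points are non-degenerate
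and its restriction to each side of $\Delta$,
viewed as a polynomial in one variable,
has only simple roots in $\bCx$.
Our main result identifies the two fibrations:

\begin{theorem}\label{th:main}
Let $G$, $D$ and $<$ be as above,
$W$ be any generic Laurent polynomial with Newton polygon $\Delta$,
and $t$ be a regular value of $W$.
Then there are an orientation-preserving diffeomorphism
$\Phi$ from the interior of $M_G$ to $W^{-1}(t)$
and a distinguished set of vanishing paths,
indexed by the faces of $G$ and arranged anticlockwise in the order $<$,
such that
\begin{itemize}
\item
the vanishing cycle along the path indexed by $v$
is isotopic to $\Phi(C_v)$, and
\item
the composition of $\Phi|_G$ with the argument map
$\Arg:(\bCx)^2\to T$ is homotopic to the inclusion of $G$ in $T$.
\end{itemize}
\end{theorem}

In particular, the fibration of \cite{FU1}
depends only on $\Delta$ up to Hurwitz moves,
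and the interior of its total space is diffeomorphic to $(\bCx)^2$.
The main theorem of \cite{FU1} now holds for the mirror itself:

\begin{corollary}\label{cor:fuk}
The directed Fukaya category $\Fuk W$
of the distinguished basis in Theorem \ref{th:main}
is quasi-equivalent to $\scA^\to$, and
$$
 D^b\Fuk W\cong D^b\module\bC\Gamma^\to\cong D^b\coh X.
$$
\end{corollary}

The picture in Theorem \ref{th:main} was proposed
by Feng, He, Kennaway and Vafa \cite{FHKV}.
Ueda and Yamazaki turned it into a conjecture
(\cite{UY3}, see \cite[Conjecture 1.1]{FU2}),
which asks, for each $\Delta$, for one polynomial $W$
and one pair $(G,D)$ describing its vanishing cycles
and the holomorphic polygons between them.
It has been verified for triangles \cite{FU2},
and for toric del Pezzo surfaces and their toric orbifolds \cite{UY3};
see also \cite{UY1,UY2}.
We obtain this description for all $\Delta$, all generic $W$
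and all $(G,D)$.
There is one clause of the conjecture which we prove only up to homotopy:
it requires the image of the graph $\Phi(G)$ under $\Arg$
to be a dimer model,
and we do not show that $\Arg$ can be made injective on $\Phi(G)$.
For obstructions to the stronger statement
that the coamoeba retracts onto $G$, see Forsg{\aa}rd \cite{For}.

That $M_G$ and $W^{-1}(t)$ have the same topological type
is known \cite{FHKV,GK}.
Homological mirror symmetry for toric stacks is also known
in terms of partially wrapped Fukaya categories \cite{Kuw,GPS},
but such an equivalence does not determine the vanishing cycles
up to Hurwitz moves.
Hacking and Keating \cite{HK} construct abstract Lefschetz fibrations
mirror to smooth toric surfaces,
and state their agreement with the Hori--Vafa mirror as an expectation;
see \cite{Sim} for orbifolds.

The proof is by induction on the number of corners of $\Delta$,
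and draws on three earlier ideas:
the removal of edges from a dimer model \cite{Gul,IU2},
the degeneration of a Laurent polynomial
along a weighted blow-up \cite{Ker,DKK},
and the correspondence between corner blow-ups
and stabilizations of Lefschetz fibrations \cite{HK}.
We show that adding a corner stabilizes both fibrations
along a system of arcs permuted by the monodromy,
and that such a system is essentially unique.

The paper is organized as follows:
Section \ref{sc:marked} fixes conventions
and restates Theorem \ref{th:main}.
Section \ref{sc:ladder} introduces the stabilization along a ladder.
Sections \ref{sc:dimer} and \ref{sc:laurent} carry out the inductive step
for dimer models and Laurent polynomials respectively.
Section \ref{sc:minimal} treats the base cases
and completes the proof of Theorem \ref{th:main},
and Section \ref{sc:fukaya} deduces Corollary \ref{cor:fuk}.

\section{A marked fibration from a dimer model}\label{sc:marked}

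Put $N=H^1(T;\bZ)$ and $L=H_1(T;\bZ)$.
An element $a\in N$ is the exponent of a monomial $x^a$,
and arguments of complex numbers are measured in $\bR/\bZ$.
A tilde denotes the pull-back to the universal cover of $T$,
on which $L$ acts.

A {\em marked fibration} is a smooth Lefschetz fibration over a closed disk,
whose regular fiber is a compact oriented surface with boundary,
together with a homotopy class of maps from the total space to $T$.
We allow several critical points in one fiber;
their vanishing cycles are disjoint and may be listed in any order.
Vanishing cycles are listed anticlockwise,
and $t_C$ is the right-handed Dehn twist along $C$.
We write $\simeq$ for the equivalence relation
generated by deformations and isomorphisms.
On tuples of vanishing cycles, it is generated by isotopies,
orientation-preserving diffeomorphisms of fibers
compatible with the maps to $T$,
and the Hurwitz moves
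$(C,C')\leftrightarrow(t_C^{-1}C',C)$ \cite[Section 8.2]{GS}.

Let $\Delta$ be a convex lattice polygon with the origin in its interior.
A generic $W$ with Newton polygon $\Delta$
has $2\Area\Delta$ critical points.
Its regular fiber has Euler characteristic $-2\Area\Delta$,
and has one end for each primitive segment of $\partial\Delta$,
whose class in $L$ is the primitive outward normal \cite{Kou,Kho}.
Restricting to a large disk and truncating the ends,
one obtains a marked fibration.
Generic polynomials form a connected set,
so that its equivalence class $\scE(\Delta)$ depends only on $\Delta$.
A polynomial supported on the corners of $\Delta$
with general coefficients is generic.

\begin{lemma}\label{lm:ends}
Let $M$ be a compact connected subsurface of a regular fiber of $W$.
Assume that $\chi(M)=-2\Area\Delta$,
that $M$ has as many boundary circles as the fiber has ends,
and that each of these circles has non-zero class in $L$.
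Then the complement of $M$ consists of cylindrical ends.
\end{lemma}

\begin{proof}
No component of the complement is a disk,
so that all of them have Euler characteristic zero.
Each end thus lies in a cylinder attached to one boundary circle,
and these use up all the boundary circles.
\end{proof}

Our conventions on dimer models are as follows:
\begin{itemize}
\item
An edge $e$ is identified with the dual arrow,
from a face $s(e)$ to a face $t(e)$,
which has the white node on its right.
A face meets a node in an {\em angle}.
\item
The surface $M_G$ is oriented as $T$ near the white nodes
and oppositely near the black nodes,
so that arrows run clockwise around every node of $M_G$.
It is marked by $M_G\to G\subset T$.
The curve $C_v$ follows $\partial v$,
and crosses $C_w$ once for each edge shared by $v$ and $w$.
\item
The {\em zigzag paths} are the oriented boundary components of $M_G$.
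Along an edge $e$, a zigzag path passes
from an angle of $t(e)$ to an angle of $s(e)$.
\item
A {\em weight} is a non-negative function on edges
whose sum at each node is one.
Perfect matchings are the integral weights.
The difference of two weights is a cocycle on the quiver,
and the {\em height} of a weight $R$ is
$\hgt R=[D-R]\in N\otimes\bR$.
The characteristic polygon is the convex hull of the heights.
We also allow it to be translated by an element of $N$,
in which case $\hgt$ is translated accordingly.
\end{itemize}
We use the following facts on a consistent dimer model
with polygon $\Delta$:
\begin{enumerate}
\item[(D1)]
Consistency is equivalent to being {\em properly ordered}:
no zigzag path is null-homologous or has a self-intersection
on the universal cover,
no two zigzag paths of the same class share a node,
and the zigzag paths around each node
are in the cyclic order of their classes
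\cite[Theorem 1.1]{IU1}.
\item[(D2)]
Each corner $a$ is the height of a unique perfect matching $D_a$.
The corners $a$ such that $D_a$ contains a given edge
form a non-empty cyclic interval.
If $[a,b]$ is a side of lattice length $\ell$,
then the symmetric difference $D_a\sd D_b$
consists of $\ell$ disjoint zigzag paths,
whose class is the primitive outward normal of $[a,b]$.
All zigzag paths arise in this way
\cite[Sections 3.2--3.4]{Gul}.
\item[(D3)]
A face with $2k$ sides has exactly $k-1$ of them in $D_a$
\cite[Theorem 3.9]{Gul}.
\end{enumerate}
To check the sign in (D2), let $z\subset D_a\sd D_b$
be a zigzag path with $2k$ edges.
The oriented cycle of the quiver which goes the long way
around each white node of $z$ is homologous to $z$,
and has total weight
\begin{equation}\label{eq:distance}
 k-R(z)=\pr{[z]}{a-\hgt R}
\end{equation}
for any weight $R$.
The lifts of the zigzag paths in $D_a\sd D_b$ cut the plane into strips.
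An integral function on the faces of $\widetilde G$
with increments $D_b-D_a$ along arrows
changes by $\pm1$ across each of these lines,
and by $\pr{n}{a-b}$ under $n\in L$.
It therefore numbers the strips consecutively.

\begin{definition}
A {\em clock} is a weight $R$ of height zero with values in $(0,1)$.
Its {\em phase} is the function $\tau$ from faces to $\bR/\bZ$,
unique up to a constant, such that $\tau(t(e))-\tau(s(e))=R(e)$.
\end{definition}

The phase exists since $R-D_a$ has integral periods.
Assume that the origin is in the interior of $\Delta$.
The clocks form a convex set, which contains $\sum\lambda_aD_a$
whenever $\lambda_a>0$, $\sum\lambda_a=1$ and $\sum\lambda_aa=0$.
The faces around a node have distinct phases,
so that $\partial v$ is an embedded cycle
and $C_v\cap C_w=\emptyset$ if $v\ne w$ have the same phase.

Let $\scE(G,\Delta)$ be the marked fibration with central fiber $M_G$
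which has, for each face $v$, a critical value of argument $\tau(v)$
with vanishing cycle $C_v$ along the radius.
By convexity, its equivalence class is independent of the clock.
We identify fibers over the boundary circle with $M_G$ along radii.
Parallel transport past the argument $\tau(v)$ is then $t_{C_v}$.

Given $D$ and $<$ as in Theorem \ref{th:main},
choose an increasing function $\tau$ from faces to $(0,1)$.
Then $D+d\tau$ is a clock,
the origin is interior to $\Delta$ by \eqref{eq:distance},
and $\scE(G,\Delta)$ has the vanishing cycles $C_v$ in the order $<$.
Theorem \ref{th:main} is thus a consequence of the following:

\begin{theorem}\label{th:marked}
If $G$ is a consistent dimer model whose polygon $\Delta$
has the origin in its interior, then $\scE(G,\Delta)\simeq\scE(\Delta)$.
\end{theorem}

Contracting a divalent node preserves consistency, $\Delta$, $M_G$,
the phases and the isotopy classes of the $C_v$,
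so that we may remove such nodes whenever it is convenient.
Dehn twists are computed as follows:

\begin{lemma}\label{lm:twist}
Suppose that a curve or an arc in $M_G$
runs along a subpath $\pi$ of $\partial v$,
enters and leaves $\pi$ from outside the angles of $v$,
and is otherwise disjoint from $C_v$.
If the first and the last edges of $\pi$ are arrows into $v$
(resp.\ out of $v$),
then $t_{C_v}$ (resp.\ $t_{C_v}^{-1}$)
replaces $\pi$ by its complement in $\partial v$.
In particular, if $v$ and $w$ share only one edge
and it is an arrow from $v$ to $w$, then
\begin{equation}\label{eq:merge}
 t_{C_v}^{-1}C_w=C_{v\cup w},
\end{equation}
where $C_{v\cup w}$ follows the boundary of the merged face.
\end{lemma}

\begin{proof}
The outsides of the angles of $v$ lie on one side of $C_v$ at white nodes
and on the other side at black nodes.
As $\pi$ has odd length, the curve crosses $C_v$ once.
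Arriving at $\pi$, it sees the arrow into $v$ on its left
and the arrow out of $v$ on its right,
and $t_{C_v}$ makes it turn right.
\end{proof}

\section{Stabilization along a ladder}\label{sc:ladder}

Let $a,b,c\in N$ be non-collinear.
Write $\ell$ for the lattice length of $[a,b]$,
and let $\nu\in L$ be the primitive vector such that
$$
 d=\pr\nu a=\pr\nu b,\qquad h=\pr\nu c-d>0.
$$
Let $M$ be a marked surface with exactly $\ell$ boundary circles of class $\nu$,
whose lifts to $\widetilde M$ are labelled as $z_m$, $m\in\bZ+\frac12$,
in such a way that $nz_m=z_{m+\pr n{a-b}}$.
Attach bands $e_{ij}$, $(i,j)\in\bZ^2$, to $\widetilde M$,
compatibly with the orientation and equivariantly for the action
$$
 n\cdot(i,j)=(i+\pr n{c-a},\,j+\pr n{c-b}),
$$
so that $e_{ij}$ joins $z_{j-i-1/2}$ to $z_{j-i+1/2}$
and the feet on each line come in increasing order of $i+j$.
We call this attaching the {\em wall} of $c$.
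It adds $\ell h$ bands to $M$,
and $\ell h$ is twice the area of the triangle $abc$.

Now assume that
\begin{equation}\label{eq:abc}
 c=\alpha a+\beta b,\qquad \alpha,\beta>0,\qquad \sigma=\alpha+\beta>1,
\end{equation}
so that $d>0$.
Let $\scE$ be a marked fibration whose fiber has
exactly $\ell$ boundary circles of class $\nu$.
We trivialize the boundaries of the fibers over the disk,
and call the fiber $M_\theta$ over the boundary point of argument $\theta$
a {\em page}.

\begin{definition}
A {\em ladder} on $\scE$ is a family of arcs
$\rho(p,q)\subset\widetilde M_p$
for $p,q\in\bR$ with $p-q\in\bZ$,
up to isotopies which may slide the ends along the boundary,
satisfying the following conditions:
\begin{enumerate}
\item[(L1)]
$\rho(p+s,q+s)$ is the parallel transport of $\rho(p,q)$
through $s$ turns along the boundary circle.
\item[(L2)]
$n\rho(p,q)=\rho(p+\pr na,q+\pr nb)$ for $n\in L$.
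\item[(L3)]
For some labelling of the lines $z_m$ as above,
$\rho(p,q)$ joins $z_{p-q-1/2}$ to $z_{p-q+1/2}$.
\item[(L4)]
The arcs in each page have disjoint $L$-equivariant representatives,
whose feet on each $z_m$ come in increasing order of $p+q$.
\end{enumerate}
\end{definition}

Consider functions $r:\bZ^2\to\bR$ such that
$r(n\cdot(i,j))=r(i,j)+\pr nc$ and
\begin{equation}\label{eq:r}
\begin{gathered}
 r(i+1,j)>r(i,j),\qquad r(i,j+1)>r(i,j),\\
 r(i+1,j+1)>r(i,j)+1.
\end{gathered}
\end{equation}
They form a convex set, which contains
$$
 r_0(i,j)=\frac{\alpha i+\beta j}{\sigma-1}.
$$
Given a ladder $\rho$ and such an $r$,
attach the wall of $c$ to all the fibers of $\scE$.
Slide the ends of the arc
$$
 \rho\bigl(r(i,j)-i,\ r(i,j)-j\bigr)
$$
to the feet of $e_{ij}$, and close it up with the core of $e_{ij}$.
Since the lines $z_m$ are contractible,
this gives a well-defined homotopy class of closed curves $K_{ij}$
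in the page at $r(i,j)$.
Enlarge the disk and add one critical point for each $L$-orbit in $\bZ^2$,
with critical value of argument $r(i,j)$
and vanishing cycle the image of $K_{ij}$ along a short radial path.
We write $\St(\scE,\rho)$ for the result.

\begin{lemma}\label{lm:st}
The marked fibration $\St(\scE,\rho)$ is well-defined.
Its equivalence class is independent of $r$,
and is unchanged if the labels $(p,q)$ of $\rho$
are translated by an element of $\bZ^2$.
\end{lemma}

\begin{proof}
Suppose that the foot of $e_{i'j'}$ comes $k$ steps after
that of $e_{ij}$ on some $z_m$.
By \eqref{eq:r}, one has $r(i',j')-r(i,j)>\lfloor k/2\rfloor$.
If the two arcs lie in the same page, this difference is an integer,
and so it exceeds $k/2$.
Hence $p+q=2r-i-j$ is larger for $(i',j')$ than for $(i,j)$.
By (L4), the ends of all the arcs in one page can be slid
to the prescribed feet, equivariantly and without creating intersections.
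The new vanishing cycles in one page are therefore simple and disjoint.

As $r$ moves along a line segment,
the new critical values move along a circle,
and their vanishing cycles move by parallel transport by (L1).
When two of them meet, the vanishing cycles are disjoint.
This proves the independence of $r$.
A translation of $(p,q)$ is undone by the opposite translation of $(i,j)$.
\end{proof}

An equivalence of marked fibrations carries ladders to ladders,
and induces an equivalence of the stabilizations.

\section{Removing a corner from a dimer model}\label{sc:dimer}

Let $a,c,b$ be consecutive corners of $\Delta$,
and $\Delta'$ be the convex hull of the corners other than $c$.
If the origin is interior to $\Delta'$, then \eqref{eq:abc} holds.
The goal of this section is the following:

\begin{proposition}\label{pr:dimer}
Let $G$ be a consistent dimer model with polygon $\Delta$
and without divalent nodes.
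If the origin is interior to $\Delta'$,
then there are a consistent dimer model $G'$ with polygon $\Delta'$
and a ladder $\rho$ on $\scE(G',\Delta')$ such that
$\scE(G,\Delta)\simeq\St(\scE(G',\Delta'),\rho)$.
\end{proposition}

Put $E_c=D_c\setminus(D_a\cup D_b)$ and let $G'$ be the graph $G\setminus E_c$.
By (D2), an edge of $E_c$ lies in no corner matching other than $D_c$.
Let $I$ and $J$ be integral functions on the faces of $\widetilde G$
with increments $D_a-D_c$ and $D_b-D_c$.
Both drop by one along an arrow of $E_c$.
The next two lemmas make no assumption on the position of the origin.

\begin{lemma}\label{lm:wall}
For each $(i,j)\in\bZ^2$, there is a unique lift $e_{ij}$
of an arrow of $E_c$ whose source has $(I,J)=(i,j)$.
These edges form the wall of $c$,
attached to the thickening of $G'$.
\end{lemma}

\begin{proof}
An edge in $(D_a\cap D_b)\setminus D_c$ would lie
in all corner matchings except $D_c$ by (D2),
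and its nodes would be divalent.
So there is no such edge.

Let $A_i$ be the zigzag path between the strips $I=i-1$ and $I=i$,
and define $B_j$ similarly from $J$.
As one follows the angles of $A_i$ across an edge $e$,
the function $J$ changes by $D_c(e)-D_b(e)$.
This is one if $e\in E_c$ and zero otherwise.
Since $J$ is unbounded in both directions on $A_i$,
the edges of $E_c$ on $A_i$ are the $e_{ij}$, in increasing order of $j$.
Likewise $B_j$ contains the $e_{ij}$ in increasing order of $i$.
The action of $L$ on $(I,J)$ is the one in Section \ref{sc:ladder}.

Once the bands $e_{ij}$ are removed,
a boundary line arriving at $e_{ij}$ along $A_i$ leaves along $B_j$,
and vice versa.
So the $A_i$ and $B_j$ are replaced by staircases $z_m$.
The line $z_m$ passes through the feet of the $e_{ij}$
with $j-i=m\pm\frac12$ in increasing order of $i+j$,
and its class is $\nu$.
\end{proof}

\begin{lemma}\label{lm:delete}
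If $\Delta'$ is two-dimensional,
then $G'$ is a consistent dimer model with polygon $\Delta'$.
Each face of $G'$ is the union of a chain
$v_0\to v_1\to\dots\to v_k$ of faces of $G$ joined by arrows of $E_c$.
\end{lemma}

\begin{proof}
By Lemma \ref{lm:wall}, the lifts of the arrows of $E_c$
form disjoint oriented paths.
An infinite one would contain two faces
differing by some non-zero $n\in L$.
The part between them avoids all corner matchings except $D_c$,
so that $n$ is orthogonal to all differences of corners of $\Delta'$.
This is impossible, and the faces of $G'$ are disks of the stated form.

A node lying on both some $A_i$ and some $B_j$
has its $D_c$-edge on both of them.
This edge is in $E_c$, and its removal merges the two angles into one.
Hence at most one staircase passes through each node, and only once.
The other zigzag paths are unchanged,
and $\nu$ lies strictly between the classes of $A_i$ and $B_j$.
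So $G'$ is properly ordered.
By (D2), its polygon is a translate of $\Delta'$,
and it contains the heights of the surviving corner matchings.
\end{proof}

Assume from now on that the origin is interior to $\Delta'$,
and fix a clock $R$ on $G'$ with injective phase $\tau$.
Let $u_a$ and $u_b$ be real functions on the faces of $\widetilde G'$
which reduce to $\tau$ modulo $\bZ$
and have increments $R-D_a$ and $R-D_b$.
They change by $\pr na$ and $\pr nb$ under $n\in L$,
and can be normalized so that $u_a-u_b=J-I$.
The strip $\Sigma_m=\{u_a-u_b=m\}$ is bounded by $z_{m\pm1/2}$,
and $u_a$ tends to $\pm\infty$ at its two ends since $d>0$.
We call an edge {\em inner} if it lies on no $z_m$.
Since a zigzag path turns maximally at each node,
the inner edges of a strip meet one of its boundary lines
only at white nodes, and the other only at black nodes.

For $\theta\in\bR/\bZ$ which is not a value of $\tau$,
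the edges $e$ such that $\theta$ lies in the interval
from $\tau(s(e))$ to $\tau(s(e))+R(e)$
form a perfect matching $D_\theta$.
For $p\equiv\theta$, let $\Lambda^a_p$ be the set of edges
separating $\{u_a<p\}$ from $\{u_a>p\}$.
An edge lies in one of the $\Lambda^a_p$, $p\equiv\theta$,
exactly when it lies over $D_\theta\sd D_a$.
Thus $\Lambda^a_p$ is a union of components
of the lift of $D_\theta\sd D_a$.
None of them is closed,
since switching $D_a$ along a contractible cycle
would give a second matching of height $a$.
Define $\Lambda^b_q$ similarly, and let $\rho(p,q)$
be the set of inner edges of $\Sigma_{p-q}$ in $\Lambda^a_p$,
or equivalently in $\Lambda^b_q$.

\begin{lemma}\label{lm:rungs}
The set $\rho(p,q)$ is a path joining the two boundary lines of $\Sigma_{p-q}$.
Extended across its end nodes to the boundary of $\widetilde M_{G'}$,
these paths form a ladder on $\scE(G',\Delta')$.
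\end{lemma}

\begin{proof}
The set is finite, and the $D_a$-edge at a node of $z_m$ lies on $z_m$.
So $\rho(p,q)$ is a disjoint union of paths with ends on the boundary lines,
which begin and end with edges of $D_\theta$.
Such a path has odd length, and hence crosses the strip.
An arrow of $D_\theta\setminus D_a$ points towards $\{u_a>p\}$
and has its white node on the right,
so that all these paths have $\{u_a>p\}$ on the same side.
It follows that there is exactly one.
Conditions (L2) and (L3) are clear.

The paths in one page are disjoint,
since each contains the $D_\theta$-edge at every one of its nodes.
From the foot of $\rho(p,q)$ on $z=z_{p-q+1/2}$,
the set $\Lambda^a_p$ continues along $z$, starting with an edge of $D_a$.
It meets no other foot until it leaves $z$ after an odd number of edges.
It therefore leaves on the other side, along $\rho(p,q-1)$.
In the same way, $\Lambda^b_q$ runs along $z$ in the opposite direction
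and leaves along $\rho(p+1,q)$.
So the feet are monotone in $p+q$,
and they are increasing since $\nu$ adds $2d$ to $p+q$.
This is (L4).

For (L1), let $\rho=\rho(p,q)$ and $\rho'=\rho(p',q')$
lie just before and just after the phase of a face $v$.
Then $D_\theta$ contains all the arrows into $v$.
If $\rho$ passes through a node of a lift $f$ of $v$,
then it contains the arrow into $f$ at this node.
This forces $f\subset\Sigma_{p-q}$ and $p<u_a(f)<p'$,
and at most one lift has these properties.
If there is none, then $\rho'=\rho$ and the twist does nothing.

If $f$ is such a lift, then $\rho'$ differs from $\rho$
by the inner edges of $\partial f$.
Both are crossing paths, so that $\rho$ meets $\partial f$.
By (D3), the lift of $D_\theta\sd D_a$
can leave $\partial f$ at only two nodes.
It therefore meets $\partial f$ in a single path,
and so does its subpath $\rho$.
The intersection $\rho\cap\partial f$ begins and ends with arrows into $f$.
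An end of the extended arc lies in an angle outside the strip,
which is not an angle of $f$.
By Lemma \ref{lm:twist}, the twist takes $\rho$ to $\rho\sd\partial f$.
This path has the same inner edges as $\rho'$
and its other edges lie on the boundary lines,
so that it is isotopic to $\rho'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:dimer}]
Extend $R$ by zero on $E_c$,
and move it slightly towards a clock of $G$.
For the resulting clock, the faces $v_0,\dots,v_k$
making up a face $f$ of $G'$
have increasing phases close to $\tau(f)$.
There is no arrow among them except those of the chain,
because the quiver of $G'$ has a clock and hence no loop.
By \eqref{eq:merge}, Hurwitz moves take
$(C_{v_0},\dots,C_{v_k})$ to
\begin{equation}\label{eq:chain}
 (C_f,\ C_{v_0\cup\dots\cup v_{k-1}},\ \dots,\ C_{v_0\cup v_1},\ C_{v_0}).
\end{equation}
Each curve after $C_f$ runs over exactly one edge of $E_c$.
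Let $f_{ij}$ be the face of $\widetilde G'$ containing $e_{ij}$.
The curve which runs over $e_{ij}$ bounds the part of $f_{ij}$
on the source side of $e_{ij}$,
and those inside one face appear in \eqref{eq:chain}
in increasing order of $i$.

The edge $e_{ij}$ cuts the strip $\Sigma_{j-i}$ in two.
Its source is on the side towards which the lines $z_m$ run,
which is the side where $u_a\to+\infty$.
The only face between the paths of the ladder
just before and just after $(u_a(f_{ij}),u_b(f_{ij}))$ is $f_{ij}$.
So the source part of $f_{ij}$ is bounded by $e_{ij}$,
the later of these two paths,
and segments of the boundary lines.
Put
$$
 r'(i,j)=u_a(f_{ij})+i=u_b(f_{ij})+j,
$$
and obtain $r$ from $r'$ by adding small positive numbers,
invariant under $L$ and increasing with $i$ inside each face.
The curve which runs over $e_{ij}$ is then $K_{ij}$.
Pushing the critical values of these curves radially outwards
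exhibits $\scE(G,\Delta)$ as $\St(\scE(G',\Delta'),\rho)$,
provided that $r$ satisfies \eqref{eq:r}.

Follow the angles of a line $z_m$.
Across an edge $e$, the function $u_a$ changes by $D_a(e)-R(e)$.
Two consecutive edges contain one edge of $D_a$
and have total weight at most one,
so that $u_a$ does not decrease over two steps.
The part of $z_m$ from $e_{ij}$ to $e_{i,j+1}$ lies on $A_i$,
has odd length, and begins with an edge of $D_a$.
This gives $r'(i,j+1)>r'(i,j)$,
and $r'(i+1,j)>r'(i,j)$ follows in the same way from $u_b$.
The part from $e_{ij}$ to $e_{i+1,j+1}$ has even length,
so that $r'(i+1,j+1)\ge r'(i,j)+1$.
Since $u_a$ is injective on the faces of a strip,
equality holds only if $f_{i+1,j+1}=f_{ij}$,
and then the inequality is strict for $r$.
\end{proof}

\section{Removing a corner from a Laurent polynomial}\label{sc:laurent}

We keep the assumption that the origin is interior to $\Delta'$,
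and prove the following:

\begin{proposition}\label{pr:laurent}
One has $\scE(\Delta)\simeq\St(\scE(\Delta'),\rho)$
for every ladder $\rho$ on $\scE(\Delta')$.
\end{proposition}

Let $W'=x^a+x^b+g$ be a generic polynomial
supported on the corners of $\Delta'$.
Choose monomial coordinates $(w,y)$ such that
$$
 x^a+x^b=y^d\varphi(w),\qquad x^c=y^{d+h}w^k.
$$
Then $\varphi$ has $\ell$ simple roots in $\bCx$,
and $g$ has degree less than $d$ in $y$.
Choose large constants $K$, $y_0$, $t_0$, $y_1$ in this order, and put
$$
 U=\{K^{-1}\le|w|\le K,\ |y|\ge y_0\}.
$$
We take $|t|\le t_0$ as the base of $\scE(\Delta')$,
truncate the ends of class $\nu$ at $|y|=y_1$,
and trivialize these boundary circles by $\arg y$.
Let $S$ be the part of a page in $U$.
On $U$, the derivatives $y^{-d}(y\partial_y,\partial_w)$
of $y^d\varphi+\lambda g$ are close to $(d\cdot\varphi,\varphi')\ne0$
for $0\le\lambda\le1$.
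Varying $\lambda$ thus identifies $S$ with a truncation
of the curve $y^d\varphi(w)=t$.
This is a $d$-fold cyclic cover of an annulus with $\ell$ holes
in the $w$-plane,
on which the monodromy acts as a generator of the deck group.

On the universal cover of $(\bCx)^2$, write
$$
 x^a=\alpha se^{\beta\zeta},\qquad x^b=\beta se^{-\alpha\zeta},
 \qquad F(\zeta)=\alpha e^{\beta\zeta}+\beta e^{-\alpha\zeta},
$$
so that $x^a+x^b=sF(\zeta)$ and $x^c=\alpha^\alpha\beta^\beta s^\sigma$.
The function $F$ is real on the arc
$$
 \gamma=\left\{\zeta\ \middle|\ |\Im\zeta|\le\frac\pi\sigma,\quad
 e^{\sigma\Re\zeta}=\frac{\beta\sin(\alpha\Im\zeta)}{\alpha\sin(\beta\Im\zeta)}
 \right\}.
$$
It vanishes at the two ends of $\gamma$,
and its only critical point on $\gamma$
is the non-degenerate maximum $F(0)=\sigma$.
Let $\Pi(p,q)$ be the surface obtained from $\{\zeta\in\gamma,\ s>0\}$
by adding $(p,q)$ to $(\arg x^a,\arg x^b)$.
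For $p-q\in\bZ$, its intersection with $x^a+x^b=t_0e^{2\pi\sqrt{-1}p}$
is an arc $\rho_0(p,q)$.
Its ends tend to the punctures $z_{p-q\pm1/2}$,
where $\arg x^a-\arg x^b=p-q\pm\frac12$, with
\begin{equation}\label{eq:feet}
 \arg x^a\to p\pm\frac\beta{2\sigma}.
\end{equation}
Since $0<\beta<\sigma$, these arcs form a ladder $\rho_0$.
They are the lifts of the $\ell$ arcs
of a simple closed curve $\gamma_0$ in the $w$-plane,
which passes through the roots of $\varphi$
and winds once around the origin.

\begin{lemma}\label{lm:rigid}
One has $\St(\scE(\Delta'),\rho)\simeq\St(\scE(\Delta'),\rho_0)$
for every ladder $\rho$.
\end{lemma}

\begin{proof}
Take a smooth toric compactification
whose fan refines the normal fan of $\Delta'$.
The function $W'$ has a pole along every boundary divisor,
and $1/W'$ is a monomial in local coordinates at each node of the boundary.
A page is thus the union of the surfaces $S$ for the sides of $\Delta'$,
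each of negative Euler characteristic, joined by annuli.
By the description of the monodromy around a normal crossing fiber \cite{AC},
a power of the monodromy is a product of non-zero powers
of the twists along these annuli,
up to isotopy moving the boundary.

By (L1) and (L2), the ladder $\rho$ gives
a finite set of classes of arcs in a page,
which is permuted by the monodromy.
Each of them is fixed by a power of the above product,
and is therefore disjoint from the annuli up to isotopy.
So it lies in $S$.
Complete $S$ with the hyperbolic metric
pulled back from $\bCx\setminus\varphi^{-1}(0)$,
and represent the arcs by geodesics.
They are simple, pairwise disjoint or equal,
and permuted by the deck group.
Their images in the $w$-plane are hence simple and pairwise disjoint or equal.

The image of $\rho(p,q)$ depends only on $m=p-q$ modulo $\ell$,
and joins the roots corresponding to $z_{m-1/2}$ and $z_{m+1/2}$.
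The concatenation of these $\ell$ arcs visits every root once.
It winds once around the origin,
since it lifts to a path from $z_{1/2}$ to $nz_{1/2}$
with $\pr n{a-b}=\ell$.
So it is a simple closed curve $\gamma_1$,
and the arcs of $\rho$ are all the lifts of its $\ell$ arcs.

Choose a compactly supported isotopy of $\bCx$
taking $\gamma_0$ to $\gamma_1$ and the set of roots to itself.
Moving the roots of $\varphi$ along this isotopy,
and keeping its leading coefficient and $g$ fixed,
gives a loop of Laurent polynomials with simple roots on every side.
A small perturbation makes it a loop of generic polynomials based at $W'$.
If the constants above are large enough,
transport along the loop is a self-equivalence of $\scE(\Delta')$
which covers the final map of the isotopy on $S$.
It takes $\rho_0$ to a ladder with the same arcs as $\rho$.
Conditions (L1)--(L4) determine the labels of these arcs
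up to translation by $\bZ^2$, and Lemma \ref{lm:st} applies.
\end{proof}

The next lemma completes the proof of Proposition \ref{pr:laurent}.

\begin{lemma}\label{lm:corner}
One has $\scE(\Delta)\simeq\St(\scE(\Delta'),\rho_0)$.
\end{lemma}

\begin{proof}
For $\epsilon>0$ and $0\le\lambda\le1$, put
$$
 W_\lambda=x^a+x^b-\epsilon x^c+\lambda g.
$$
The Newton polygon of $W_1=W'-\epsilon x^c$ is $\Delta$.
Fix a small $\delta>0$, and then let $\epsilon$ tend to zero.
Write $y=\epsilon^{-1/h}\eta$.

{\em Step 1: The thimbles of $W_0$.}
With $\epsilon'=\epsilon\alpha^\alpha\beta^\beta$, one has
$W_0=sF(\zeta)-\epsilon's^\sigma$.
This is real on $\Pi(0,0)$.
The subset where $W_0\ge t$ is compact for $t>0$,
and the only critical point of $W_0|_{\Pi(0,0)}$ with positive value
is a non-degenerate maximum, at $\zeta=0$ and $s^{\sigma-1}=1/\epsilon'$.
It is a non-degenerate critical point of $W_0$,
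whose value we denote by $t_*$.
The level circles in $\Pi(0,0)$ are therefore
its vanishing cycles along the radial path.

For $r=r_0(i,j)$, adding $(r-i,r-j)$ to $(\arg x^a,\arg x^b)$
multiplies each of $x^a$, $x^b$ and $x^c$ by $e^{2\pi\sqrt{-1}r}$.
So $\Pi(r-i,r-j)$ contains a thimble
for a critical value of modulus $t_*$ and argument $r$.
The critical points of $W_0$ are the solutions of
$x^a/\alpha=x^b/\beta=\epsilon x^c$,
and all of them arise in this way.
There are $\ell h$ of them in $(\bCx)^2$.

{\em Step 2: From $W_0$ to $W_1$.}
Consider $W_\lambda|_U$ over the annulus $t_0\le|t|\le2t_*$.
It is proper, with $\eta$ bounded independently of $\epsilon$,
and its fibers do not meet $|y|=y_0$.
Where $|\eta|\le\delta$, the derivatives
$y^{-d}(y\partial_y,\partial_w)W_\lambda$
are close to $(d\cdot\varphi,\varphi')$.
There is thus no critical point in this region,
and $\partial_yW_\lambda\ne0$ on $|w|=K^{\pm1}$.
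Where $|\eta|\ge\delta$, the function $\epsilon^{d/h}W_\lambda$
converges smoothly to $\epsilon^{d/h}W_0=\eta^d\varphi(w)-\eta^{d+h}w^k$.
At a zero of $\partial_yW_0$, one has
$$
 |W_0|=t_*\,|F(\zeta)/\sigma|^{\sigma/(\sigma-1)},
$$
which exceeds $3t_*$ on $|w|=K^{\pm1}$ for large $K$,
since $\alpha,\beta>0$.

Hence all the fibers are transverse to $\partial U$,
and $W_\lambda|_U$ is a family of Lefschetz fibrations over the annulus,
with $\ell h$ critical values close to those of $W_0$.
The corresponding vanishing cycles of $W_1$,
along nearly radial paths to $|t|=t_0$,
are obtained from those in Step 1 by transport in $\lambda$.
Together with the $2\Area\Delta'$ critical points close to those of $W'$,
this accounts for all the critical points of $W_1$.
In particular, $W_1$ is generic.

{\em Step 3: The fibers over $|t|\le t_0$.}
These contain the following three pieces.
The first is a small perturbation of the fiber of $\scE(\Delta')$.
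The second consists of $\ell$ necks,
on which $w$ is close to a root of $\varphi$
and is a function of $y$ for $y_1\le|y|\le\delta\epsilon^{-1/h}$.
The third converges, uniformly in $t$, to
$$
 P=\{\varphi(w)=\eta^hw^k,\ K^{-1}\le|w|\le K,\ |\eta|\ge\delta\}.
$$
The last two pieces are also present for every $\lambda$,
and form a trivial family in $(t,\lambda)$,
with the coordinate $y$ on the necks.

The surface $P$ is an $h$-fold cyclic cover of an annulus with $\ell$ holes.
So it is a thickening of the union of its circles $|\eta|=\delta$
and the $\ell h$ lifts of the arcs of $\gamma_0$.
The union of the three pieces is thus the fiber of $\scE(\Delta')$
with $\ell h$ bands attached.
The circles of $P$ over $|w|=K^{\pm1}$
correspond to the primitive segments of $[a,c]$ and $[c,b]$,
and the union is the whole truncated fiber by Lemma \ref{lm:ends}.

{\em Step 4: The new vanishing cycles.}
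The level circle $|W_0|=t_0$ in $\Pi(r-i,r-j)$
consists of an arc close to $\rho_0(r-i,r-j)$,
two segments crossing necks with $\arg y$ almost constant,
and an arc close to the core of a band of $P$, which we call $e_{ij}$.
By \eqref{eq:feet}, the feet of $e_{ij}$
lie on $z_{j-i\pm1/2}$ at $\arg x^a\approx r_0(i,j)-i\pm\beta/2\sigma$.
On $z_{j-i+1/2}$, the steps from $e_{ij}$ to $e_{i,j+1}$
and from $e_{i,j+1}$ to $e_{i+1,j+1}$ are therefore
$$
 \frac\beta{\sigma-1}-\frac\beta\sigma>0
 \qquad\text{and}\qquad
 \frac\alpha{\sigma-1}-\frac\alpha\sigma>0.
$$
So the bands form the wall of $c$,
and the new vanishing cycles are the $K_{ij}$ for $r=r_0$.
\end{proof}

\section{Triangles and quadrilaterals}\label{sc:minimal}

In this section, $G$ has no divalent nodes.
The first lemma is essentially the main result of \cite{FU2}.
We give a short proof which keeps track of the marking and the phases.

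\begin{lemma}\label{lm:triangle}
Theorem \ref{th:marked} holds if $\Delta$ is a triangle.
\end{lemma}

\begin{proof}
Let $a_1,a_2,a_3$ be the corners,
and write $\sum\lambda_ia_i=0$ with $\sum\lambda_i=1$.
Take $W=\sum x^{a_i}$ and the clock $R=\sum\lambda_iD_{a_i}$.
By (D2), the nodes are trivalent
and each edge lies in exactly one $D_{a_i}$.
By (D3), the faces are hexagons.

Define $u_{a_i}$ as in Section \ref{sc:dimer},
choosing the constant in $\tau$ so that $\sum\lambda_iu_{a_i}=0$.
Send a face $f$ of $\widetilde G$ to the point of the plane $\widetilde T$
where $\arg x^{a_i}=u_{a_i}(f)$.
This point lies in the lattice $\Omega$
where the three arguments agree modulo $\bZ$,
and their common value is $\tau(f)$.
The map extends equivariantly to a simplicial map
from the lifted quiver to a triangulation with vertex set $\Omega$.
By (D1), the two triangles adjacent to an arrow
go to opposite sides of its image.
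As six triangles meet at each vertex, the map is a homeomorphism.
So $G$ is isotopic to the honeycomb whose faces are centered at $\Omega$.

The curve $W^{-1}(0)$ is a finite cover of a line,
and its coamoeba is described in \cite{UY1}.
The argument map is a homotopy equivalence
from $\widetilde{W^{-1}(0)}$ to $\widetilde T\setminus\Omega$.
It sends a spine homeomorphically onto the honeycomb,
preserving the orientation at the nodes of one color
and reversing it at the others.
This identifies $M_G$ with the truncated curve.
The orientations agree, since on both sides
the boundary classes are the outward normals of $\Delta$.

For $\phi\in(-\pi,\pi)^3$ with $\sum\lambda_i\phi_i=0$, put
$$
 x^{a_i}=\varrho\,\lambda_i\frac{\phi_i}{\sin\phi_i}e^{\sqrt{-1}\phi_i},
 \qquad
 \varrho=\prod_i\Bigl(\frac{\sin\phi_i}{\lambda_i\phi_i}\Bigr)^{\lambda_i}.
$$
On this surface, $W=\varrho\sum\lambda_i\phi_i\cot\phi_i$ is real.
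The functions $\phi\cot\phi$ and $\log(\sin\phi/\phi)$
are even and have negative second derivatives.
Hence $\{W\ge0\}$ is a compact convex set,
and $\log W$ is strictly concave on its interior,
with a non-degenerate maximum at the critical point $\phi=0$ of $W$.
This set is thus a thimble over a radial path.
Its image in $\widetilde T$ contains exactly one point of $\Omega$,
so that its boundary is isotopic to the corresponding $C_v$.
Translating by $\Omega$ gives all the critical points,
and the critical value for a face $v$ has argument $\tau(v)$.
\end{proof}

\begin{lemma}\label{lm:quad}
Theorem \ref{th:marked} holds if $\Delta$ is a quadrilateral
whose diagonals meet at the origin.
\end{lemma}

\begin{proof}
Let $a,c,b,c'$ be the corners in cyclic order,
and write $\lambda a+(1-\lambda)b=0$.
Let $\nu$ be the primitive normal of $[a,b]$ pointing towards $c$.

{\em Step 1: The dimer model.}
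As in Lemma \ref{lm:wall}, no edge lies in $D_a\cap D_b$.
So $D_a\cup D_b$ is a union of disjoint cycles through all the nodes,
and the remaining edges form $E_c\cup E_{c'}$.
By Lemma \ref{lm:wall}, $\widetilde M_G$ consists of ribbons
$Z_m$, $m\in\bZ+\frac12$,
with the wall of $c$ attached to their boundaries of class $\nu$
and the wall of $c'$ attached to their boundaries of class $-\nu$.
This determines $\widetilde M_G$ equivariantly,
since the two sides of a ribbon can be slid independently.

For two bands $e,e'$ joining $Z_{m-1/2}$ to $Z_{m+1/2}$,
let $C(e,e')$ be the curve which runs over them
and along these two ribbons.
The edges in the $m$-th strip form a {\em shuffle},
by which we mean a $\nu$-periodic interleaving
of the two sequences of bands joining these ribbons.
The faces in the strip give the curves $C(e,e')$
for consecutive $e$ and $e'$.
Take a clock close to $\lambda D_a+(1-\lambda)D_b$.
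Then these faces form a cluster with phases close to $(1-\lambda)m$.
Clusters of the same phase come from non-adjacent strips and are disjoint.
Within a cluster, the order is determined up to exchanging disjoint curves
by the following rule:
\begin{equation}\label{eq:rule}
\parbox{.85\linewidth}{of the two curves running over a band of $c$,
the one further in the direction $\nu$ comes first,
and the opposite holds for a band of $c'$.}
\end{equation}

{\em Step 2: All shuffles give Hurwitz equivalent clusters.}
Any two shuffles are related by periodically exchanging
consecutive bands $e,e'$ from different walls.
Let $e^-,e,e',e^+$ be consecutive.
By \eqref{eq:rule}, the curve $B=C(e,e')$ comes before both of its neighbors
or after both, and by reversing the exchange
we may assume that it comes first in the cluster.
Moving $B$ to the end applies $t_B^{-1}$ to the other curves.
By \eqref{eq:merge}, applied on the cover,
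this replaces $C(e^-,e)$ and $C(e',e^+)$ by $C(e^-,e')$ and $C(e,e^+)$,
and fixes the curves disjoint from $B$.
When there are only two bands in a period,
both replacements take place at the two ends of the same curve.
The result is the cluster of the exchanged shuffle.

{\em Step 3: The polynomial.}
Put $e^\xi=x^{a-b}$ and $e^\eta=x^{c-c'}$, and take
$$
 W=F_1(\xi)+F_2(\eta),\qquad
 F_1=x^a+x^b,\qquad F_2=\epsilon(x^c+x^{c'}),
$$
where $\epsilon$ is small and has general argument.
Both summands have the form of $F$ in Section \ref{sc:laurent},
up to a constant factor and an affine change of variable.
Thus the zeros $2\pi\sqrt{-1}(m\pm\frac12)$ of $F_1$
are joined by an arc $\gamma_m$,
which $F_1$ folds onto the segment from $0$ to a critical value $t_m$
of argument $(1-\lambda)m$.
Likewise the zeros of $F_2$ are joined by a chain of arcs $\gamma'_k$,
with small critical values $t'_k$.
The critical values of $W$ are $t_m+t'_k$.

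For fixed large $K$, the part of $\widetilde{W^{-1}(0)}$
with $|\Re\eta|\le K$ and $\xi$ close to $2\pi\sqrt{-1}m$
is a ribbon $Z_m$ with coordinate $\eta$.
For $m\in\bZ$, the preimage of the ray $-\bR_{\ge0}t_m$ under $F_2$
consists of disjoint rays, one from each zero of $F_2$.
Each of them tends to $\Re\eta=+\infty$ or $-\infty$,
and meets the chain only at its starting point.
The points of the fiber with $\xi\in\gamma_m$,
$\eta$ on such a ray and $|\Re\eta|\ge K$
form the core of a band from $Z_{m-1/2}$ to $Z_{m+1/2}$.

The rays tending to $+\infty$ are asymptotic to the lines
$\arg(-\epsilon x^c)=r$, one for each $r\in(1-\lambda)m+\bZ$.
Labelling the corresponding band by
$(i,j)=(r-(1-\lambda)m,\ r+\lambda m)$
shows that these bands form the wall of $c$.
In the same way, the other rays give the wall of $c'$.
By Lemma \ref{lm:ends}, this identifies the truncated fiber with $M_G$.
For each $m$, the order of the zeros of $F_2$ along the chain
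defines a shuffle.

Take the vanishing path which goes straight from $0$ to $t_m$,
and then straight to $t_m+t'_k$.
As usual for a sum of two functions,
the vanishing cycle is the double cover, by $\xi$ close to $\gamma_m$,
of the arc in the $\eta$-plane made of $\gamma'_k$
and the parts of the rays from its two ends on which $|F_2|\le|t_m|$.
This is $C(e,e')$ for the consecutive bands $e,e'$ given by these rays.
The paths for fixed $m$ are ordered by the direction of $t'_k$,
anticlockwise starting from $-t_m$.

At a zero, $F_2$ is a conformal coordinate,
in which the ray and the two adjacent arcs $\gamma'_k$
point in the directions of $-t_m$ and the two $t'_k$.
The chain runs in the direction of increasing $\Im\eta$, which is $\nu$.
Turning anticlockwise from a ray going to $+\infty$,
one therefore meets the forward arc first,
and for a ray going to $-\infty$ the backward arc.
This is \eqref{eq:rule}.
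So $W$ has clusters of the form described in Step 1,
at the same arguments, and Step 2 concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:marked}]
We use induction on the number of corners,
and may assume that $G$ has no divalent nodes.
If no corner can be removed while keeping the origin in the interior,
then the corners form a minimal positively spanning set of the plane.
Such a set consists of three vectors,
or of two pairs of vectors with opposite directions.
These cases are Lemmas \ref{lm:triangle} and \ref{lm:quad}.
Otherwise, Proposition \ref{pr:dimer}, the inductive hypothesis
and Proposition \ref{pr:laurent} give
$$
 \scE(G,\Delta)\simeq\St(\scE(G',\Delta'),\rho)
 \simeq\St(\scE(\Delta'),\rho)\simeq\scE(\Delta).\qedhere
$$
\end{proof}

\section{The Fukaya category}\label{sc:fukaya}

As in \cite{FU2}, we equip $(\bCx)^2$ with the cylindrical K\"ahler form.
The fiber $W^{-1}(t)$ is then an exact symplectic surface
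with ends of infinite area, graded by the square of the residue $\omega$ of
$d\log x_1\wedge d\log x_2/(W-t)$.

We recall what is proved in \cite[Section 4]{FU1}.
The curves $C_v$ can be made exact by pushing them into the ends,
which does not change their intersections.
The surface and the curves admit gradings for which an edge $e$,
as a morphism from $C_{t(e)}$ to $C_{s(e)}$, has degree $1-2D(e)$.
The directed Fukaya category of these curves,
taken in the order opposite to $<$, is $\scA^\to$.
Its operations count one polygon for each node,
with the sign given by the color.

\begin{proof}[Proof of Corollary \ref{cor:fuk}]
Identify the interior of $M_G$ with $W^{-1}(t)$ by Theorem \ref{th:main}.
The order opposite to $<$ is the clockwise order of the vanishing paths,
which is the one used for directed Fukaya categories \cite[Section 16]{Sei}.
Isotopic exact essential curves on this surface are Hamiltonian isotopic,
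so that the vanishing cycles may be replaced by the exact curves $C_v$.
It remains to compare the two gradings of the surface.

They differ by a class in $H^1(M_G;\bZ)$.
This class vanishes on the $C_v$, which are gradable for both.
The quotient of $H_1(M_G;\bZ)$ by the $C_v$ is $L$,
which is spanned rationally by the zigzag paths.
So it suffices to compare rotation numbers around the ends.

Let $z$ be a zigzag path with $2k$ edges,
belonging to a side at lattice distance $d$ from the origin.
The corresponding end is surrounded by a $2k$-gon
formed by arcs of the $C_v$.
Its vertices occupy the quadrants adjacent to those of the node polygons,
and so have degrees $1-(1-2D(e))=2D(e)$.
For the grading of \cite{FU1}, its tangent line therefore makes
$$
 2k-2D(z)=2d
$$
half-turns, by \eqref{eq:distance}.
In the coordinates of Section \ref{sc:laurent},
$u=1/y$ is a local coordinate at the puncture,
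and $\omega$ is a unit times $u^{d-1}du$.
This also gives $2d$ half-turns.
Hence the gradings agree and $\Fuk W\cong\scA^\to$.

The equivalence $D^b\Fuk W\cong D^b\module\bC\Gamma^\to$
now follows from \cite[Proposition 3.2]{FU1}.
By \cite{IU3}, one has $D^b\module\bC\Gamma^\to\cong D^b\coh X$
for some pair $(G,D)$ with polygon $\Delta$.
It then holds for every such pair,
since $D^b\Fuk W$ is independent of the distinguished basis \cite{Sei}.
\end{proof}

\end{document}
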